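\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\li}{li}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
\textsc{\Large Exact thresholds for the vanishing of the derivative of the Minkowski question-mark function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Suppose that the Minkowski function has zero derivative at $x=[0;a_1,a_2,\ldots]$, and put $\varphi_x(t)=a_1+\ldots+a_t-\kappa_1t$, where $\kappa_1=2\log_2\frac{1+\sqrt5}{2}$. D.~Gayfulin found the best constants in the lower bounds of order $\sqrt{t\log t}$ for $\varphi_x$ and for its running maximum. We find the thresholds themselves, in terms of one function $H(t)$ obtained by inverting the logarithmic integral. The difference $\max_{u\le t}\varphi_x(u)-H(t)-\log_2H(t)$ always tends to $+\infty$, and along a subsequence it can do so arbitrarily slowly. The inequality $\varphi_x(t)\le H(t)\bigl(2-c(\log t\log\log t)^{-2}\bigr)$ can hold for all large $t$ if and only if $c\le1$. More generally, we characterize all non-decreasing majorants of $\varphi_x$ that are $o(\sqrt t\log t)$. We also find the optimal inequality between the upper and lower limits of $\max_{u\le t}\varphi_x(u)/\sqrt{t\log t}$.
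\end{abstract}

\section{Introduction}
\subsection{The Minkowski function $?(x)$}
Minkowski's function \cite{Mink} is an increasing homeomorphism of $[0,1]$. By the formula of Denjoy \cite{Den} and Salem \cite{Salem}, its value at an irrational point $x=[0;a_1,a_2,\ldots]$ is
$$
?(x)=\sum_{k\ge1}(-1)^{k+1}2^{1-a_1-\ldots-a_k}.
$$
The function is singular, and $0$ and $+\infty$ are the only possible values of its derivative. We study how small the partial quotients can be at a point where the derivative is $0$.

\subsection{Notation and parameters}
Everywhere below $x=[0;a_1,a_2,\ldots]$ is irrational. The continuant $q_t=\langle a_1,\ldots,a_t\rangle$ is given by $q_{-1}=0$, $q_0=1$, $q_t=a_tq_{t-1}+q_{t-2}$. We use the constants
$$
\Phi=\frac{1+\sqrt5}2,\qquad \kappa_1=2\log_2\Phi,\qquad \rho=\kappa_1-1=0.3884\ldots,
$$
$$
\alpha=\frac{\rho}{\log2}=0.5604\ldots,\qquad \kappa_4=\sqrt\alpha
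$$
and the functions
$$
S_x(t)=a_1+\ldots+a_t,\qquad \varphi_x(t)=S_x(t)-\kappa_1t,\qquad
\varphi^*_x(t)=\max_{u\in\mathbb N,\ u\le t}\varphi_x(u).
$$
The last one is defined for all real $t\ge1$. The symbol $\log_2$ means the logarithm to base $2$. Iterated natural logarithms are written $l_1=\log t$, $l_{j+1}=\log l_j$, and $\li$ is the logarithmic integral.

\subsection{Critical values}
J.~Parad\'{\i}s, P.~Viader and L.~Bibiloni \cite{PVB} related $?'(x)$ to the averages $S_x(t)/t$. A.~Dushistova and N.~Moshchevitin \cite{DM} then identified the two critical values of these averages. One has $?'(x)=+\infty$ if $\limsup S_x(t)/t<\kappa_1$, and $?'(x)=0$ if $\liminf S_x(t)/t>\kappa_2=4.401\ldots$. Neither constant can be improved.

\subsection{The dual problem}
The dual problem at $\kappa_1$ asks for the slowest growth of $\varphi_x$ compatible with $?'(x)=0$. The order of magnitude was found by A.~Dushistova, I.~Kan and N.~Moshchevitin.

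\medskip\noindent
{\bf Theorem A} (\cite[Theorem 2]{DKM}).
\textit{(i) If $?'(x)=0$, then $\varphi_x^*(t)\ge(\kappa_4-o(1))\sqrt{t\log t}$.\\
(ii) For some $x$ with $?'(x)=0$ and all large $t$,}
$$
\varphi_x(t)\le2\sqrt2\,\kappa_4\sqrt{t\log t}\,\Bigl(1+32\,\frac{\log\log t}{\log t}\Bigr).
$$

After an improvement of (i) by D.~Gayfulin and I.~Kan \cite{GK}, the best constants were obtained by Gayfulin.

\medskip\noindent
{\bf Theorem B} (\cite[Theorems 1 and 2]{G}).
\textit{Fix $\varepsilon>0$.\\
(i) If $?'(x)=0$, then $\varphi_x(t)\ge(2\sqrt2-\varepsilon)\kappa_4\sqrt{t\log t}$ infinitely often.\\
(ii) If $?'(x)=0$, then $\varphi^*_x(t)\ge(\sqrt2-\varepsilon)\kappa_4\sqrt{t\log t}$ for all large $t$.\\
(iii) Some $x$ with $?'(x)=0$ has $\varphi^*_x(t)\le(\sqrt2+\varepsilon)\kappa_4\sqrt{t\log t}$ infinitely often.}

\medskip
Following \cite{G}, we call estimates of type (i) local and estimates of type (ii) uniform. Theorems A and B locate both thresholds to within $o(\sqrt{t\log t})$. The analogous problems at $\kappa_2$ and for bounded partial quotients are treated in \cite{G2} and \cite{G3}.

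\section{Main results}
For $t\ge0$ define $H(t)>\sqrt5$ and $U(t)$ by
$$
\li\Bigl(\frac{H(t)^2}5\Bigr)=\frac{2\alpha t}5,\qquad U(t)=H(t)+\log_2H(t).
$$
The asymptotic expansion of $\li$ gives
\begin{equation}\label{Hasym}
H(t)^2=2\kappa_4^2\,t\Bigl(\log t+\log\log t+\log\frac{2\kappa_4^2}{5e}+o(1)\Bigr).
\end{equation}
Our first theorem gives the local threshold on the whole scale of iterated logarithms, boundary cases included.

\begin{theor}\label{local}
For an integer $n\ge2$ and a real $c$ put
$$
\psi_{n,c}(t)=H(t)\Biggl(2-\sum_{j=2}^{n-1}\frac1{(l_1l_2\cdots l_j)^2}-\frac c{(l_1l_2\cdots l_n)^2}\Biggr).
$$
(i) If $c>1$ and $?'(x)=0$, then $\varphi_x(t)>\psi_{n,c}(t)$ for infinitely many $t$.\\
(ii) If $c\le1$, there is $x$ with $?'(x)=0$ and $\varphi_x(t)\le\psi_{n,c}(t)$ for all large $t$.
\end{theor}

The second theorem solves the uniform problem completely.

\begin{theor}\label{uniform}
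(i) If $?'(x)=0$, then $\varphi_x^*(t)-U(t)\to+\infty$.\\
(ii) If $\omega:\mathbb N\to\mathbb R$ is not bounded above, there is $x$ with $?'(x)=0$ and $\varphi^*_x(t)\le U(t)+\omega(t)$ for infinitely many $t$.
\end{theor}

Thus, for an arbitrary function $\psi$ on $\mathbb N$, the bound $\varphi_x^*\ge\psi$ holds eventually at every $x$ with $?'(x)=0$ if and only if $\psi\le U+O(1)$.

Theorem \ref{local} comes from a general criterion. Call a function $\psi$ \textit{admissible} if some $x$ with $?'(x)=0$ satisfies $\varphi_x(t)\le\psi(t)$ for all large integers $t$. A \textit{profile} is a locally bounded measurable function $h:[1,\infty)\to[20,\infty)$. Put
$$
f(y)=\frac{\alpha\log(y^2/5)}y,\qquad I_h(t)=\int_1^tf(h(u))\,du .
$$

\begin{theor}\label{criterion}
For a non-decreasing function $\psi$ on $[1,\infty)$ consider the condition
\begin{equation}\label{P}
\text{there is a profile $h$ with } h(t)+I_h(t)\le\psi(t)\text{ for all large }t.
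\end{equation}
(i) If $\psi$ is admissible, then (\ref{P}) holds. If (\ref{P}) holds, then $\psi+C\log^2\psi$ is admissible, where $C$ is an absolute constant.\\
(ii) If $\psi(t)=o(\sqrt t\,\log t)$, then $\psi$ is admissible if and only if (\ref{P}) holds.\\
(iii) Statement (ii) becomes false if $o$ is replaced by $O$.
\end{theor}

The range in (ii) extends beyond the critical order $\sqrt{t\log t}$. Outside this range we obtain only the two-sided statement (i).

Finally, we relate the local and the uniform behavior at the same point. Put
$$
\underline\theta(x)=\liminf_{t\to\infty}\frac{\varphi^*_x(t)}{H(t)},\qquad
\overline\theta(x)=\limsup_{t\to\infty}\frac{\varphi^*_x(t)}{H(t)} .
$$
Parts (i) and (ii) of Theorem B say that $\overline\theta(x)\ge2$ and $\underline\theta(x)\ge1$ when $?'(x)=0$. The function
$$
F(\beta)=\begin{cases}
(\beta^2+1)\bigl(\beta-\sqrt{\beta^2-1}\bigr),&1\le\beta\le\sqrt\Phi,\\
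\sqrt{1+\beta^{-2}},&\beta\ge\sqrt\Phi
\end{cases}
$$
is continuous and decreases strictly from $2$ towards $1$.

\begin{theor}\label{joint}
Let $\beta\ge1$.\\
(i) If $?'(x)=0$ and $\overline\theta(x)=\beta+1/\beta$, then $\underline\theta(x)\ge F(\beta)$.\\
(ii) There is $x$ with $?'(x)=0$, $\overline\theta(x)=\beta+1/\beta$ and $\underline\theta(x)=F(\beta)$.
\end{theor}

In particular, the two constants of Theorem B are never attained at the same point: $\overline\theta=2$ forces $\underline\theta=2$, and $\underline\theta=1$ forces $\overline\theta=\infty$.

Several ideas below come from earlier work. Examples made of one large partial quotient followed by a run of ones are used in \cite{DKM,G}. A discrete leading-order form of $h+I_h$ appears in \cite[Section 4]{G}. The same paper records I.~Mitrofanov's remark that its extremal recursion discretizes $y'=1/y$; our equation $H'=f(H)$ refines this. The main new step is Lemma \ref{main}, which passes from an arbitrary continued fraction to a profile with a bounded loss.

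\section{Auxiliary lemmas}
\subsection{A product formula for continuants}
We need only one fact about $?(x)$.

\begin{lem}[{\cite[Lemma 3.3]{G}, based on \cite[Lemmas 1 and 2]{DKM}}]\label{der}
One has $?'(x)=0$ if and only if $q_t^2\,2^{-S_x(t)}\to0$.
\end{lem}

Put $r_t=q_{t-1}/q_t\in[0,1]$ and
$$
G(t)=\sum_{i=1}^t2\log_2\Bigl(1+\frac{a_i-1}{\Phi+r_{i-1}}\Bigr),\qquad D(t)=\varphi_x(t)-G(t).
$$

\begin{lem}\label{Dlem}
One has $?'(x)=0$ if and only if $D(t)\to+\infty$.
\end{lem}
\begin{proof}
The numbers $Y_t=q_t+q_{t-1}/\Phi$ satisfy $Y_0=1$ and
$$
Y_t=\Phi Y_{t-1}+(a_t-1)q_{t-1}=\Phi Y_{t-1}\Bigl(1+\frac{a_t-1}{\Phi+r_{t-1}}\Bigr).
$$
Since $\Phi^2=2^{\kappa_1}$, we get $Y_t^2\,2^{-S_x(t)}=2^{-D(t)}$. As $q_t\le Y_t\le\Phi q_t$, Lemma \ref{der} applies.
\end{proof}

Let $i_1<i_2<\ldots$ be the indices $i$ with $a_i>1$. There are infinitely many of them if $?'(x)=0$. Put
$$
b_k=a_{i_k}-1,\qquad n_k=i_{k+1}-i_k,\qquad c_k=G(i_k)-G(i_k-1)>0,
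$$
$$
d_k=D(i_k),\qquad d_k^-=D(i_k-1)-\rho .
$$
At an index with $a_i=1$ the function $G$ does not change, while $\varphi_x$ and $D$ drop by $\rho$. Hence
\begin{equation}\label{rec}
d_k=d_k^-+b_k-c_k,\qquad d_{k+1}^-=d_k-\rho n_k .
\end{equation}
We compare $c_k$ with the functions
$$
g_0(y)=2\log_2\bigl(1+y/\sqrt5\bigr),\qquad g(y)=\log_2(y^2/5).
$$
Note that $f(y)=\rho g(y)/y$, and that $g_0(y)-g(y)\ge2/y$ for $y\ge1$.

\begin{lem}\label{cost}
Put $\delta_k=\min(1/2,\,2/n_k)$. For $k\ge2$,
$$
-\delta_{k-1}\le c_k-g_0(b_k)\le 2/n_{k-1}.
$$
\end{lem}
\begin{proof}
If $a_i=1$, then $r_i=1/(1+r_{i-1})$, and so $|r_i-\Phi^{-1}|\le\Phi^{-1}|r_{i-1}-\Phi^{-1}|$. Thus $r=r_{i_k-1}$ satisfies $|r-\Phi^{-1}|\le\Phi^{-n}$, where $n=n_{k-1}$. The difference $c_k-g_0(b_k)$ lies between $0$ and $2\log_2\frac{\sqrt5}{\Phi+r}$. As $\sqrt5=\Phi+\Phi^{-1}$, the latter number has modulus at most $\frac2{\Phi\log2}\Phi^{-n}\le2/n$. It is also at least $2\log_2\frac{\sqrt5}{\Phi+1}=-0.45\ldots$.
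\end{proof}

\subsection{The functions $f$ and $H$}
We have
$$
f'(y)=-\alpha\,\frac{\log(y^2/5)-2}{y^2},\qquad f''(y)=\alpha\,\frac{2\log(y^2/5)-6}{y^3}.
$$
On $[20,\infty)$ the functions $f$, $-f'$ and $f''$ are positive and decreasing, and
\begin{equation}\label{fprop}
1/y\le f(y)\le1,\qquad |f'(y)|\ge f(y)/(2y).
\end{equation}
These properties are the only reason for choosing the number $20$. The inverse function of $H$ is $V(y)=\frac5{2\alpha}\li(y^2/5)$. It is convex on $[20,\infty)$, and
\begin{equation}\label{Vprop}
V'(y)=\frac1{f(y)}=\frac y{\rho g(y)},\qquad V''(y)=\frac{1+O(1/\log y)}{\rho g(y)} .
\end{equation}
In particular,
\begin{equation}\label{Hprop}
H'(t)=f(H(t))\sim\frac{H(t)}{2t},\qquad U'(t)\to0 .
\end{equation}
For a profile $h$ we write
$$
\Psi_h(t)=\sup_{1\le u\le t}\bigl(h(u)+I_h(u)\bigr).
$$
From $\Psi_h(t)\ge I_h(t)\ge(t-1)f(\Psi_h(t))$ we get $\Psi_h(t)\ge\sqrt{t-1}$.

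\section{Blocks structure}
\subsection{From a continued fraction to a profile}

\begin{lem}\label{main}
If $?'(x)=0$, then there is a profile $h$ such that
$$
\varphi_x^*(t)-h(t)-\log_2h(t)-I_h(t)\to+\infty\qquad(t\to\infty).
$$
\end{lem}
\begin{proof}
By Lemma \ref{Dlem}, $d_k\to+\infty$ and $d_k^-\to+\infty$. We consider only $k>k_0$, where $k_0$ is large enough for all the estimates below.

\textit{Step 1: definition of $h$.} Put $e_k=b_k-c_k$ and $\tau_k=i_k+d_k/\rho$. This is the time at which $D$ would reach zero if only ones followed $a_{i_k}$. By (\ref{rec}),
$$
\tau_{k-1}=i_k+d_k^-/\rho\ge i_k,\qquad \tau_k-\tau_{k-1}=e_k/\rho .
$$
Let $\tau_k^*=\max_{k_0\le j\le k}\tau_j$ and $J_k=[\tau^*_{k-1},\tau^*_k)$. These intervals, some of which may be empty, partition $[\tau_{k_0},\infty)$. They satisfy
\begin{equation}\label{J}
J_k\subset[\tau_{k-1},\tau_k)\subset[i_k,\infty),\qquad |J_k|\le b_k/\rho .
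\end{equation}
Call $k$ \textit{heavy} if $b_k>\frac45d_k$, and \textit{light} otherwise. Along heavy indices $b_k\to\infty$ and $e_k/b_k\to1$. For heavy $k$ define a linear function $h_k$ on $[\tau_{k-1},\tau_k]$ by
$$
h_k(u)=b_k+2-\bigl(\tfrac12+\xi\bigr)g(b_k),\qquad \xi=\frac{u-\tau_{k-1}}{\tau_k-\tau_{k-1}} .
$$
Then $20\le h_k\le b_k$ and $h_k=(1-o(1))b_k$. For $u\in J_k$ put $R(u)=\varphi^*_x(u)-G(i_k)$, so that $R(u)\ge d_k$, and define
$$
h(u)=\begin{cases}0.9R(u),&k\text{ light},\\ \max\bigl(0.9R(u),h_k(u)\bigr),&k\text{ heavy}.\end{cases}
$$
On $[1,\tau_{k_0})$ put $h=20$.

\textit{Step 2: the integral of $f(h_k)$.} Let $k$ be heavy. By Lemma \ref{cost}, the mean value $m=b_k+2-g(b_k)$ of $h_k$ is at least $e_k+1$. Pairing $\xi$ with $1-\xi$ gives
$$
\int_0^1\frac{d\xi}{h_k}\le\frac m{m^2-g(b_k)^2/4}\le\frac1{m-1}\le\frac1{e_k}.
$$
As $f(h_k)\le\rho g(b_k)/h_k$, the integral of $f(h_k)$ over $[\tau_{k-1},\tau_k]$ is at most $g(b_k)$. The integrand increases, so
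\begin{equation}\label{partial}
\int_{\tau_{k-1}}^uf(h_k)\le\xi\,g(b_k)\qquad(\tau_{k-1}\le u\le\tau_k).
\end{equation}
Since $\log_2h_k\le\frac12g(b_k)+2$, it follows that
\begin{equation}\label{heavy}
h_k(u)+\log_2h_k(u)+\int_{\tau_{k-1}}^uf(h_k)\le b_k+4 .
\end{equation}

\textit{Step 3: the surplus of a block.} Put $\sigma_k=g_0(b_k)-\int_{J_k}f(h)$. We claim that
\begin{enumerate}
\item[(a)] if $k$ is light, then $\sigma_k\ge1$;
\item[(b)] if $k$ is heavy, then $\sigma_k\ge2/b_k$;
\item[(c)] if $k$ and $k+1$ are heavy and $n_k<b_k$, then $\sigma_k\ge1$.
\end{enumerate}
For (a), put $y=0.9d_k$. Then $1\le b_k\le\frac89y$, and (\ref{J}) gives $\sigma_k\ge g_0(b_k)-b_kg(y)/y$. The function $b\mapsto g_0(b)-bg(y)/y$ is concave. As $y\to\infty$, its value at $b=1$ tends to $g_0(1)=1.06\ldots$, and its value at $b=\frac89y$ tends to $+\infty$. This proves (a).

For (b), inequality (\ref{partial}) gives $\sigma_k\ge g_0(b_k)-g(b_k)\ge 2/b_k$.

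In case (c), we have $d^-_{k+1}\ge e_k-\rho b_k\ge0.6b_k$ by (\ref{rec}). Since $k+1$ is heavy, $e_{k+1}\ge\frac34d_{k+1}$. Hence $d_{k+1}\ge4d_{k+1}^-\ge2.4b_k$. For $u\in J_k$ with $u\ge i_{k+1}$ we have $R(u)\ge d_{k+1}$, and so $h(u)\ge2b_k$. The rest of $J_k$ has length at most $n_k<b_k$, and there $h\ge(1-o(1))b_k$. Therefore
$$
\int_{J_k}f(h)\le\frac{b_k}\rho f(2b_k)+b_kf\bigl((1-o(1))b_k\bigr)=\Bigl(\frac12+\rho+o(1)\Bigr)g(b_k).
$$
As $\frac12+\rho<1$, (c) follows.

\textit{Step 4: the surplus covers the errors $\delta_k$.} If $\sigma_{k+1}\ge1$, charge $\delta_k$ to the index $k+1$. Otherwise charge it to $k$. In the latter case $k+1$ is heavy, and $\sigma_k\ge\delta_k$: either (a) or (c) applies, or else $k$ is heavy, $n_k\ge b_k$, and (b) applies. An index with $\sigma_k\ge1$ receives at most two charges, each at most $1/2$. Any other index can receive only $\delta_k$, and only when $\delta_k\le\sigma_k$. So no index $k$ receives more than $\sigma_k$ in total. By Lemma \ref{cost},
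\begin{equation}\label{sumJ}
\sum_{k_0<k\le N}\int_{J_k}f(h)\le\sum_{k_0<k\le N}(c_k+\delta_{k-1}-\sigma_k)\le G(i_N)+\frac12
\end{equation}
for every $N\ge k_0$.

\textit{Step 5: conclusion.} Let $u\in J_k$, and write $W(u)=h(u)+\log_2h(u)+I_h(u)$. If $h(u)=0.9R(u)$, then (\ref{sumJ}) with $N=k$ gives
$$
\varphi_x^*(u)-W(u)\ge0.1R(u)-\log_2R(u)-O(1).
$$
Otherwise $h(u)=h_k(u)$. Since $h\ge h_k$ on $J_k$, inequalities (\ref{heavy}) and (\ref{sumJ}) with $N=k-1$ give
$$
W(u)\le G(i_{k-1})+b_k+O(1)=\varphi_x(i_k)-d_k^-+O(1),
$$
so $\varphi_x^*(u)-W(u)\ge d_k^--O(1)$. Both lower bounds tend to $+\infty$ with $k$.
\end{proof}

\subsection{From a profile to a continued fraction}

\begin{lem}\label{blocks}
There is an absolute constant $C_0>0$ such that the function $g_+(z)=g(z)(1+C_0/z)$ has the following property. Let $1=i_1<i_2<\ldots$ be integers with $z_k:=\rho(i_{k+1}-i_k)\ge20$, and let $0\le\omega_k\to+\infty$. Then there is $x$ with $?'(x)=0$ and
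$$
\varphi_x(t)\le z_k+\sum_{j\le k}g_+(z_j)+\omega_k+O(1)\qquad(i_k\le t<i_{k+1}),
$$
where the term $O(1)$ does not depend on $k$ or $t$.
\end{lem}
\begin{proof}
Replacing $\omega_k$ by $\min_j(\omega_j+|j-k|)$, we may assume that $|\omega_{k+1}-\omega_k|\le1$. Put $a_i=1$ outside the sequence $(i_k)$. Choose $a_{i_k}$ successively as the least positive integer for which $D(i_k)\ge z_k+\omega_k$. We claim that
\begin{equation}\label{dk}
a_{i_k}>1,\qquad 0\le d_k-z_k-\omega_k<1 .
\end{equation}
Indeed, $d_1^-=-\rho$, and for $k\ge2$ induction gives $d_k^-\in[\omega_{k-1},\omega_{k-1}+1)$. So the choice $a_{i_k}=1$, which yields $D(i_k)=d_k^-$, is too small. Raising $a_{i_k}$ by one raises $D(i_k)$ by less than one, and $D(i_k)\to\infty$ as $a_{i_k}\to\infty$. This proves (\ref{dk}).

For $i_k\le t<i_{k+1}$ we have $D(t)\ge d_k-z_k\ge\omega_k$. Thus $?'(x)=0$ by Lemma \ref{Dlem}.

For $k\ge2$, (\ref{rec}) and (\ref{dk}) give $b_k\le z_k+2+c_k$. Since $c_k\le2\log_2(1+b_k)$, we get $b_k\le z_k+O(\log z_k)$. Lemma \ref{cost} now yields
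$$
c_k\le g(z_k)+O\bigl(g(z_k)/z_k\bigr)+1/z_{k-1}
$$
with an absolute implied constant. Hence $G(i_k)\le\sum_{j\le k}g_+(z_j)+O(1)$ for a suitable $C_0$. Finally, $\varphi_x(t)\le\varphi_x(i_k)=G(i_k)+d_k$ for $i_k\le t<i_{k+1}$.
\end{proof}

\begin{lem}\label{realize}
For every profile $h$ there is $x$ with $?'(x)=0$ and $\varphi_x^*(t)\le\Psi_h(t)+C\log^2\Psi_h(t)$ for all large $t$. The constant $C$ is absolute.
\end{lem}
\begin{proof}
Put $i_1=1$ and $i_2=61$. Given $i_{k+1}$, let $m_k$ be the supremum of $h$ on $[i_k,i_{k+1}]$. Let $z_{k+1}$ be the least integer multiple of $\rho$ that is at least $m_k+2C_0$, and put $i_{k+2}=i_{k+1}+z_{k+1}/\rho$.

The function $\mu(z)=g_+(z)/z$ decreases on $[20,\infty)$. By the convexity of $f$ and (\ref{fprop}),
$$
f(m_k)\ge f(z_{k+1})+2C_0|f'(z_{k+1})|\ge\rho\,\mu(z_{k+1}).
$$
So $I_h(i_{k+1})-I_h(i_k)\ge z_k\mu(z_{k+1})$. Put $Q(z)=\int_{20}^zv|\mu'(v)|\,dv=O(\log^2z)$. Whichever of $z_k$, $z_{k+1}$ is larger,
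$$
z_k\bigl(\mu(z_k)-\mu(z_{k+1})\bigr)=\int_{z_k}^{z_{k+1}}z_k|\mu'(v)|\,dv\le Q(z_{k+1})-Q(z_k).
$$
Therefore $g_+(z_k)\le I_h(i_{k+1})-I_h(i_k)+Q(z_{k+1})-Q(z_k)$. Summing, we get for $k\ge3$
$$
z_k+\sum_{j\le k}g_+(z_j)\le z_k+I_h(i_{k-1})+Q(z_{k-1})+g_+(z_{k-1})+g_+(z_k).
$$
Here $z_k\le m_{k-1}+O(1)$ and $m_{k-1}+I_h(i_{k-1})\le\Psi_h(i_k)$. Also $z_{k-1}\le\Psi_h(i_k)+O(1)$. So the right-hand side is at most $\Psi_h(i_k)+O(\log^2\Psi_h(i_k))$. Apply Lemma \ref{blocks} with $\omega_k=\log\Psi_h(i_k)$.
\end{proof}

In the critical range the error term can be removed.

\begin{lem}\label{stable}
If $\Psi_h(t)=o(\sqrt t\log t)$, there is $x$ with $?'(x)=0$ and $\Psi_h(t)-\varphi_x^*(t)\to+\infty$.
\end{lem}
\begin{proof}
Put $\tilde h(t)=h(t)+\log^3t$. Then $\tilde h=o(\sqrt t\log t)$. The function $|f'|$ decreases, and $|f'(\varepsilon\sqrt t\log t)|\sim\alpha/(\varepsilon^2t\log t)$ for each $\varepsilon>0$. Hence, for large $t$,
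$$
f(h(t))-f(\tilde h(t))\ge|f'(\tilde h(t))|\log^3t\ge\frac{9\log^2t}t .
$$
It follows that $I_h(u)-I_{\tilde h}(u)\ge3\log^3u-O(1)$. For large $t$ and $\sqrt t\le u\le t$ we obtain
$$
\tilde h(u)+I_{\tilde h}(u)\le\Psi_h(t)-\log^3u\le\Psi_h(t)-\tfrac18\log^3t .
$$
For $u\le\sqrt t$ the left-hand side is $o(t^{1/3})$, whereas $\Psi_h(t)\ge\sqrt{t-1}$. Thus $\Psi_{\tilde h}(t)\le\Psi_h(t)-\frac18\log^3t$ for large $t$. Apply Lemma \ref{realize} to $\tilde h$.
\end{proof}

\section{Key lemmas}
\subsection{A constant majorant}
The next two lemmas identify $U(t)$ from both sides, with absolute constants $C_1$ and $C_2$.

\begin{lem}\label{flatlow}
Suppose that a profile $h$ satisfies $h(u)+\log_2h(u)+\int_s^uf(h)\le Y$ for all $u\in[s,s+t]$. Then $Y\ge U(t)-C_1$.
\end{lem}
\begin{proof}
Define $y(u)$ by $y+\log_2y=Y-\int_s^uf(h)$. This function is Lipschitz, and $y\ge h\ge20$. Almost everywhere
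$$
-\Bigl(1+\frac1{y\log2}\Bigr)y'=f(h)\ge f(y).
$$
Write $y_0=y(s)$. Dividing by $f(y)$ and integrating, we get
$$
t\le\int_{20}^{y_0}\Bigl(1+\frac1{z\log2}\Bigr)\frac{dz}{f(z)}\le V(y_0)+O\Bigl(\frac{y_0}{\log y_0}\Bigr)\le V\bigl(y_0+O(1)\bigr).
$$
The last step uses (\ref{Vprop}) and the convexity of $V$. So $H(t)\le y_0+O(1)$, and $U(t)\le y_0+\log_2y_0+O(1)=Y+O(1)$.
\end{proof}

\begin{lem}\label{flatup}
For every large $t$ there are integer multiples $z_1,\ldots,z_N\ge20$ of $\rho$ such that
$$
\frac1\rho\sum_{k\le N}z_k\ge t,\qquad z_k+\sum_{j\le k}g_+(z_j)\le U(t)+C_2\quad(1\le k\le N).
$$
\end{lem}
\begin{proof}
Fix an absolute constant $Z\ge21$ such that $g_+$ increases on $[Z-1,\infty)$. Put $y_0=U(t)+C_2$, with $C_2$ to be chosen. Define $y_k$ by $y_k+g_+(y_k)=y_{k-1}$ for as long as this equation has a solution $y_k\ge Z$. If $N$ is the last index, then $y_N=O(1)$. Also $N=O(y_0/\log y_0)$, because the integrals $\int_{y_k}^{y_{k-1}}dz/\log z$ are bounded away from zero.

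Put $z_k=\rho\lfloor y_k/\rho\rfloor$. The second assertion holds since $y_k+\sum_{j\le k}g_+(y_j)=y_0$. By Taylor's formula and (\ref{Vprop}),
\begin{align*}
V(y_{k-1})-V(y_k)&=\frac{y_kg_+(y_k)}{\rho g(y_k)}+\frac{g_+(y_k)^2}{2\rho g(y_k)}\Bigl(1+O\Bigl(\frac1{\log y_k}\Bigr)\Bigr)\\
&=\frac{z_k}\rho+\frac{y_{k-1}-y_k}{2\rho}+O(1).
\end{align*}
Summation gives, with an absolute implied constant,
$$
\frac1\rho\sum_{k\le N}z_k=V(y_0)-\frac{y_0}{2\rho}+O\Bigl(\frac{y_0}{\log y_0}\Bigr).
$$
Write $H=H(t)$. Since $V$ is convex and $g(H)\le2\log_2H$,
$$
V(y_0)\ge t+(\log_2H+C_2)\frac H{\rho g(H)}\ge t+\frac H{2\rho}+\frac{C_2H}{\rho g(H)} .
$$
As $y_0=H+O(\log H)$, the first assertion holds for a large enough $C_2$ and all large $t$.
\end{proof}

\subsection{A Riccati equation}
We use the variable $s=l_2=\log\log t$, and a dot denotes $d/ds$. Put
$$
\epsilon_{n,c}=\sum_{j=2}^{n-1}\frac1{(l_2\cdots l_j)^2}+\frac c{(l_2\cdots l_n)^2},
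$$
so that $\psi_{n,c}=2H-H\epsilon_{n,c}/l_1^2$.

\begin{lem}\label{riccati}
Let $y\ge20$ be a $C^1$ function of $t$ on a half-line, and put $w=(y-H)f(H)/(2\alpha)$. Then
\begin{equation}\label{ric}
\frac{t\,l_1f(H)}{2\alpha}\bigl(y'+f(y)-\psi_{n,c}'\bigr)=\dot w+Aw^2+\frac{\epsilon_{n,c}}4+O(e^{-s/2}),
\end{equation}
where $A=A(s)>0$ and the error term does not depend on $y$. If $w$ is bounded above, then $A\ge1/2$ for large $s$. If $w$ is bounded, then $A=1+O(e^{-s/2})$.
\end{lem}
\begin{proof}
Put $v=y-H$ and $E=H\epsilon_{n,c}/l_1^2$. Since $H'=f(H)$, Taylor's formula gives
$$
y'+f(y)-\psi'_{n,c}=v'+f'(H)v+\tfrac12f''(\zeta)v^2+E'
$$
for some $\zeta$ between $y$ and $H$. Multiply by $t\,l_1f(H)/(2\alpha)$. The first two terms become $t\,l_1w'=\dot w$. The third becomes $Aw^2$, where $A=\alpha t\,l_1f''(\zeta)/f(H)>0$. By (\ref{Hasym}),
$$
f(H)^2=\frac{\alpha l_1}{2t}\bigl(1+O(l_2/l_1)\bigr),\qquad
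\frac{f''(H)}{f(H)}=\frac{1+O(l_2/l_1)}{\alpha t\,l_1},
$$
and $l_2/l_1=O(e^{-s/2})$. Since $E'=f(H)\epsilon_{n,c}/l_1^2+O\bigl(H/(t\,l_1^3)\bigr)$, the fourth term becomes $\epsilon_{n,c}/4+O(e^{-s/2})$. This proves (\ref{ric}).

Finally, $y=H\bigl(1+2w/\log(H^2/5)\bigr)$. If $w$ is bounded above, then $\zeta\le H(1+O(1/l_1))$, and $A\ge1-o(1)$ because $f''$ decreases. If $w$ is bounded, then $\zeta=H(1+O(1/l_1))$, and $A=1+O(e^{-s/2})$.
\end{proof}

The following fact is classical; see Kneser \cite{Kn} and Hille \cite{Hi}.

\begin{lem}\label{kneser}
If $c>1$, every real solution of $\ddot Y+\frac14\epsilon_{n,c}Y=0$ has arbitrarily large zeros. If $c=1$, then $Y=(l_2\cdots l_n)^{1/2}$ is a solution.
\end{lem}
\begin{proof}
The substitution $Y=\sqrt s\,Z(\log s)$ turns $\ddot Y+pY=0$ into $Z''+(s^2p-\frac14)Z=0$. After $n-1$ such substitutions our equation becomes $Z''+\frac{c-1}4Z=0$.
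\end{proof}

\section{Proofs of Theorems \ref{local} and \ref{uniform}}

\begin{proof}[Proof of Theorem \ref{local}]
(i) Suppose that $c>1$, $?'(x)=0$, and $\varphi_x\le\psi:=\psi_{n,c}$ at all large integers. The function $\psi$ is eventually increasing and unbounded, so $\varphi_x^*\le\psi$ eventually. By Lemma \ref{main} there is a profile $h$ such that $y_0:=\psi-I_h\ge h$ on a half-line $[T,\infty)$. Then $y_0'\le\psi'-f(y_0)$ almost everywhere.

Let $y$ solve $y'=\psi'-f(y)$ with $y(T)=y_0(T)+1$. As long as $y\ge y_0$, we have $(y-y_0)'\ge f(y_0)-f(y)\ge0$. So $y$ exists and exceeds $20$ on all of $[T,\infty)$.

For this $y$ the left-hand side of (\ref{ric}) vanishes, and hence $\dot w<-Aw^2$ for large $s$. In particular $w$ is bounded above, so $\dot w<-w^2/2$ for large $s$. If $w\le0$ at one such $s$, then $w$ tends to $-\infty$ in finite time, which is impossible. So $w$ is eventually positive, and therefore bounded. Lemma \ref{riccati} now shows that $Y=\exp\int w\,ds$ is a positive solution of
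$$
\ddot Y+\Bigl(\frac{\epsilon_{n,c}}4+O(e^{-s/2})\Bigr)Y=0 .
$$
For $1<c'<c$ the coefficient eventually exceeds $\epsilon_{n,c'}/4$. This contradicts Lemma \ref{kneser} and Sturm's comparison theorem.

(ii) It suffices to treat $c=1$. Put $Y=(l_2\cdots l_{n+1})^{1/2}$ and $w=\dot Y/Y$. Then $0<w=O(1/s)$, and $\dot w+w^2=-\epsilon_{n+1,1}/4$ by Lemma \ref{kneser}. For $y=H+2\alpha w/f(H)$ the right-hand side of (\ref{ric}) equals
$$
-\frac1{4(l_2\cdots l_{n+1})^2}+O(e^{-s/2}),
$$
which is negative for large $s$. Let $h$ be a profile equal to $y$ for large $t$. Then $h+I_h-\psi_{n,1}$ eventually decreases, so $\Psi_h\le\psi_{n,1}+O(1)$ for large $t$. Lemma \ref{stable} provides the required $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
(i) Take $h$ from Lemma \ref{main} and fix $K>0$. There is $s$ such that $h(u)+\log_2h(u)+I_h(u)\le\varphi^*_x(t)-K$ whenever $s\le u\le t$. By Lemma \ref{flatlow} and (\ref{Hprop}),
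$$
\varphi^*_x(t)\ge U(t-s)+K-C_1=U(t)+K-C_1-o(1).
$$
Since $K$ is arbitrary, (i) follows.

(ii) Choose large integers $t_1<t_2<\ldots$ with
$$
\omega(t_m)\ge2m+\sum_{j<m}\bigl(U(t_j)+C_2\bigr).
$$
Write the sequences given by Lemma \ref{flatup} for $t_1,t_2,\ldots$ one after another. Apply Lemma \ref{blocks} to the resulting sequence $(z_k)$, taking $\omega_k=m$ on the $m$th group. This group ends after time $t_m$. So the resulting $x$ satisfies $?'(x)=0$ and, for large $m$,
$$
\varphi_x^*(t_m)\le\sum_{j\le m}\bigl(U(t_j)+C_2\bigr)+m+O(1)\le U(t_m)+\omega(t_m).
$$
\end{proof}

\section{Proof of Theorem \ref{criterion}}
\begin{proof}
If $\psi$ is admissible, then $\psi\to+\infty$ by Lemma \ref{Dlem}. So $\varphi^*_x\le\psi$ eventually, and Lemma \ref{main} gives (\ref{P}). Conversely, since $\Psi_h\to+\infty$, condition (\ref{P}) implies that $\Psi_h\le\psi$ eventually. Lemmas \ref{realize} and \ref{stable} now complete (i) and (ii).

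To prove (iii), put $h_*(t)=\sqrt t\log t$. We choose large numbers $T_1<T_1'<T_2<T_2'<\ldots$ with $T_j'=T_j+V(h_*(T_j))-V(20)$. Define
$$
h(t)=H\bigl(V(h_*(T_j))-(t-T_j)\bigr)\qquad(T_j\le t\le T_j'),
$$
and $h=\max(20,h_*)$ elsewhere. Let $\psi=h+I_h$. The choice is made successively, in such a way that $T_j\ge4T_{j-1}'$ and $\psi(T'_{j-1})\le(\log T_j)^{1/6}$.

On $[T_j,T_j']$ we have $h'=-f(h)$, so $\psi$ is constant there, while $h$ falls from $h_*(T_j)$ to $20$. Hence $\psi$ is non-decreasing, and it satisfies (\ref{P}). Also
$$
I_h(t)\le O(\sqrt t)+\sum_{T_j\le t}h_*(T_j),
$$
so $\psi(t)=O(\sqrt t\log t)$.

Suppose that $\psi$ is admissible. By Lemma \ref{main}, some profile $\tilde h$ satisfies $\tilde h+\log_2\tilde h+I_{\tilde h}\le\psi$ for large $t$. Put $\Delta=I_h-I_{\tilde h}$. Then $\Delta\le\psi$ and $\tilde h\le h+\Delta$. By convexity, almost everywhere
$$
\Delta'=f(h)-f(\tilde h)\le|f'(h)|(\tilde h-h)\le|f'(h)|\,\Delta .
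$$
On $(T'_{j-1},T_j)$ we have $|f'(h)|=(\alpha+o(1))/(t\log t)$, and $\alpha<2/3$. Gronwall's inequality gives, for large $j$,
$$
\Delta(T_j)\le\psi(T'_{j-1})(\log T_j)^{2/3}\le(\log T_j)^{5/6}.
$$
On the other hand, Lemma \ref{flatlow} applies to $\tilde h$ on $[T_j,T_j']$ with $Y=h_*(T_j)+\Delta(T_j)$. It gives
$$
h_*(T_j)+\Delta(T_j)\ge U(T_j'-T_j)-C_1=h_*(T_j)+\log_2h_*(T_j)-O(1).
$$
The two estimates of $\Delta(T_j)$ are incompatible for large $j$.
\end{proof}

\section{Proof of Theorem \ref{joint}}
Put $b=\beta+1/\beta$. For $0<a\le b$ put $s_0=a^2/b^2$, and consider the inequality
\begin{equation}\label{quad}
\bigl(\max(a-\beta,0)\bigr)^2\le(\beta^2+1)s_0-1=\frac{\beta^2a^2}{\beta^2+1}-1 .
\end{equation}
Its least positive solution is $a=F(\beta)$. Indeed, every solution is at least $a_0=\sqrt{1+\beta^{-2}}$. If $\beta^2\ge\Phi$, then $a_0\le\beta$, and $a_0$ is a solution. Otherwise $a_0>\beta$, and (\ref{quad}) becomes a quadratic inequality with roots $(\beta^2+1)(\beta\pm\sqrt{\beta^2-1})$.

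\subsection{The lower estimate}
\begin{proof}[Proof of (i)]
Since $F$ is continuous, it suffices to prove (\ref{quad}) whenever $?'(x)=0$, $\overline\theta(x)<b$ and $\underline\theta(x)<a<b$. Put $P(s)=a$ for $s_0\le s\le1$, and $P(s)=b\sqrt s$ for all other $s>0$. Along a sequence $T\to\infty$ with $\varphi_x^*(T)\le aH(T)$, we have $\limsup\varphi_x^*(Ts)/H(T)\le P(s)$ for each $s>0$.

Take $h$ from Lemma \ref{main}. By Helly's selection theorem we may assume that $I_h(Ts)/H(T)$ converges pointwise to a non-decreasing function $I(s)\ge0$. Then $\limsup h(Ts)/H(T)\le P(s)-I(s)$, and in particular $I\le P$. For fixed $z>0$ we have $Tf(zH(T))/H(T)\to1/(2z)$. Since $f$ decreases, Fatou's lemma gives
\begin{equation}\label{limit}
I(s_2)-I(s_1)\ge\int_{s_1}^{s_2}\frac{ds}{2(P(s)-I(s))}\qquad(0<s_1<s_2).
\end{equation}
We use this three times.

First, let $m=\inf_{s>0}I(s)/\sqrt s$. As $P(s)\le b\sqrt s$, (\ref{limit}) gives $I(s)\ge\sqrt s/(b-m)$. So $m(b-m)\ge1$, and $m\ge1/\beta$.

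Second, $I(1)\le\beta$. To see this, put for $s\ge1$
$$
\gamma(s)=\frac1{\sqrt s}\Bigl(I(1)+\int_1^s\frac{du}{2(b\sqrt u-I(u))}\Bigr)\le\frac{I(s)}{\sqrt s}\le b .
$$
Almost everywhere
$$
2s\gamma'\ge\frac1{b-\gamma}-\gamma=\frac{(\gamma-\beta)(\gamma-1/\beta)}{b-\gamma}.
$$
If $\gamma(1)>\beta$, then $\gamma$ increases and $s\gamma'$ is bounded below by a positive constant. This contradicts $\gamma\le b$.

Third, on $[s_0,1]$ the function $y=a-I$ is non-negative and non-increasing, and $(y^2)'\le-1$ almost everywhere by (\ref{limit}). Hence $y(1)^2\le y(s_0)^2-(1-s_0)$. The first two steps give $y(s_0)\le\beta\sqrt{s_0}$ and $y(1)\ge a-\beta$. This proves (\ref{quad}).
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of (ii)]
Let $a=F(\beta)$ and $\eta(s)=\sqrt{(\beta^2+1)s_0-s}$ for $s_0\le s\le1$. By (\ref{quad}), $\eta$ is real and $\eta(1)\ge a-\beta$. Also $\eta(s_0)=\beta\sqrt{s_0}$. Take $T_1$ large and $T_{j+1}=T_j^{3\beta^2}$, and put
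$$
\gamma_j(t)=\min\Bigl(\beta,\frac{\log t}{\beta\log T_j}\Bigr).
$$
Define $h=20$ on $[1,s_0T_1]$ and
$$
h(t)=\begin{cases}H(T_j)\,\eta(t/T_j)+20,&s_0T_j<t\le T_j,\\
\gamma_j(t)H(t),&T_j<t\le s_0T_{j+1}.\end{cases}
$$
All terms $o(1)$ below are uniform on these intervals as $j\to\infty$.

On intervals of the second kind, (\ref{Hprop}) and $0\le\gamma_j'/\gamma_j\le1/(t\log t)$ give
\begin{equation}\label{second}
f(h)=(1+o(1))(H/\gamma_j)' .
\end{equation}
We have $\gamma_{j-1}(t)=\beta$ for $t\ge T_j^{1/3}$, and $I_h(T_j^{1/3})\le T_j^{1/3}$. Hence
$$
I_h(s_0T_j)=\bigl(\sqrt{s_0}/\beta+o(1)\bigr)H(T_j).
$$
On intervals of the first kind, $f(h(t))\le(1+o(1))H(T_j)/(2T_j\eta(t/T_j))$. Since $\eta'=-1/(2\eta)$, integration gives
$$
I_h(sT_j)\le\bigl(a-\eta(s)+o(1)\bigr)H(T_j)\qquad(s_0\le s\le1).
$$
So on these intervals $h+I_h\le(a+o(1))H(T_j)=(b+o(1))H(s_0T_j)$. Moreover, $I_h(T_j)\le(\beta+o(1))H(T_j)$. As $\gamma_j(T_j)=1/\beta$, (\ref{second}) now gives $I_h\le(1/\gamma_j+o(1))H$ on intervals of the second kind. There
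$$
h+I_h\le\bigl(\gamma_j+1/\gamma_j+o(1)\bigr)H\le(b+o(1))H .
$$
We conclude that $\Psi_h(t)\le(b+o(1))H(t)$ and $\Psi_h(T_j)\le(a+o(1))H(T_j)$.

Lemma \ref{realize} gives $x$ with $?'(x)=0$, $\overline\theta(x)\le b$ and $\underline\theta(x)\le F(\beta)$. By Theorem \ref{local}(i), $\overline\theta(x)=\beta'+1/\beta'$ for some $\beta'\in[1,\beta]$. By part (i), $F(\beta')\le\underline\theta(x)\le F(\beta)$. Since $F$ is strictly decreasing, $\beta'=\beta$ and $\underline\theta(x)=F(\beta)$.
\end{proof}

\end{document}
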